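\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}\def\C{\mathbb C}
\def\GLO{\mathrm{GLO}}\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\OO{\mathrm O}
\def\Coll{\mathrm{Coll}}\def\Pol{\mathrm{Pol}}\def\Gms{\mathrm{Gms}}
\def\tr{\mathop{\mathrm{tr}}}
\def\frP{\mathfrak P}\def\frQ{\mathfrak Q}\def\frI{\mathfrak I}
\def\frq{\mathfrak q}\def\frn{\mathfrak n}\def\fra{\mathfrak a}
\def\cH{\mathcal H}\def\cS{\mathcal S}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}
\def\sm{\smallskip}

\begin{document}

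\begin{center}
\Large\bf The closure of the group of linear symmetries\\ of a Gaussian measure
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We determine the closure $\Gamma$ of the group $\GLO(\infty)$ in the semigroup of polymorphisms of a space with an infinite-dimensional Gaussian measure. Neretin showed that $\Gamma$ contains a semigroup of operator colligations. We prove that $\Gamma$ is the direct product of this semigroup and a half-line, and give a formula and complete invariants for its points. The answer is universal. Every unitary representation and every nonsingular action of $\GLO(\infty)$ extends continuously to $\Gamma$, and the closure of the group is the image of $\Gamma$ together with at most one further point.}

\section{Introduction. Polymorphisms, colligations, and the problem of closure}

\punct{Polymorphisms.}
Let $(M,\mu)$ be a Lebesgue probability space, and let $\R^\times$ be the multiplicative group of positive numbers. A {\it polymorphism} of $M$ is a measure $\frP(x,u,t)$ on $M\times M\times\R^\times$ such that $\frP$ projects to $\mu$ on the first factor and $t\cdot\frP$ projects to $\mu$ on the second. Polymorphisms form a semigroup $\Pol(M)$ with a separately continuous product \cite{Ner-bound}.

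Let $\Gms(M)$ be the group of nonsingular transformations $x\mapsto xg$, and let $g'$ be the Radon--Nikodym derivative of $g$. The distribution $\frI(g)$ of the triple $(x,xg,g'(x))$ is a polymorphism, and $\frI$ embeds $\Gms(M)$ in $\Pol(M)$.

\punct{The group $\GLO(\infty)$.}
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $\cS$ be the space of self-adjoint Hilbert--Schmidt operators in the real space $\ell_2$. Let $K=\OO(\infty)$ be the full orthogonal group with the strong operator topology. The set
$$
G=\GLO(\infty)=\{e^ak:\ a\in\cS,\ k\in K\},
$$
with the topology of $\cS\times K$, is a topological group \cite{Sha}.

For $\omega=0,1,\dots,\infty$ we equip $\R^\omega$ with the product of standard Gaussian measures. Points $x\in\R^\omega$ are rows and vectors $v\in\ell_2$ are columns. The group $G$ acts on $\R^\infty$ by the nonsingular maps $x\mapsto xg$, see \cite{Bog}. If $f_j$ is an orthonormal eigenbasis of $a$ with eigenvalues $a_j$, then
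\begin{equation}\label{eq:RN}
(e^ak)'(x)=\prod_j\exp\bigl\{a_j-\tfrac12(e^{2a_j}-1)(xf_j)^2\bigr\}.
\end{equation}

\punct{Operator colligations.}
Let $\GLO(\omega+\infty)$ be the same group realized in $\ell_2^\omega\oplus\ell_2$. An {\it operator colligation} is a double coset of this group with respect to the subgroup $1_\omega\oplus\OO(\infty)$. Colligations form a semigroup $\Coll(\omega)$, see \cite[1.8]{Ner}.

Let $A$ represent a colligation $\fra$, and let $x^\circ$ denote the first $\omega$ coordinates of $x\in\R^{\omega+\infty}$. The distribution $\tau(\fra)$ of $(x^\circ,(xA)^\circ,A'(x))$ is a polymorphism of $\R^\omega$. By \cite[Theorem 3.2]{Ner}, the map $\tau:\Coll(\omega)\to\Pol(\R^\omega)$ is a homomorphism.

\punct{The problem.}
The closure of $K$ in $\Pol(\R^\infty)$ is the semigroup of contractions (Nelson \cite{Nel}). Neretin \cite[1.7]{Ner} asked for the closure of $G$. He proved that it contains $\tau(\Coll(\infty))$, and left the complete description open. The same question can be asked for any nonsingular action \cite[1.10]{Ner}. Its counterpart for unitary representations is Olshanski's problem on the weak closure \cite{Ols1,Ols2}.

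Later papers treat other groups \cite{Ner-Wish,Ner-virt}. The paper \cite{Ner-nons} extends actions of a wide class of groups to categories of double cosets, and gives a semi-constructive approach to closures. I do not know of an earlier explicit description of the closure of $G$.

\punct{Results of the paper.}
For $s\ge0$ let $\frn_s$ be the distribution of $(x,x,e^{\sqrt{2s}\,z-s})$, where $z$ is a standard normal variable independent of $x$. This polymorphism fixes the points and spreads only the derivative. We prove the following.

\sm
--- The closure $\Gamma$ of $G$ in $\Pol(\R^\infty)$ consists exactly of the products $\tau(\fra)\frn_s$, where $\fra\in\Coll(\infty)$ and $s\ge0$. The number $s$ is unique, and $\fra$ is unique up to adding a unit block. The semigroup $\Gamma$ is locally compact (Theorems \ref{th:invariants} and \ref{th:closure}).

\sm
--- Every unitary representation of $G$ extends continuously to $\Gamma$ (Theorem \ref{th:unitary}). At infinity the extension tends to the projection onto the invariant vectors (Theorem \ref{th:infinity}). This gives the weak closure of $G$ in all its unitary representations.

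\sm
--- Every nonsingular action of $G$ extends to an action of $\Gamma$ by polymorphisms. The closure of $G$ is the image of $\Gamma$, together with one point at infinity if there is an equivalent invariant probability measure (Theorem \ref{th:actions}).

\sm
No classification of representations is used.

\punct{Origin of the arguments.}
It is well known that many small eigenvalues can produce a Gaussian term in a limit. See \cite{NP,BKNP} for quadratic forms in Gaussian variables, and \cite{OV} for random Hermitian matrices. The extension of representations to contractions and to double cosets, and the multiplicativity of spherical functions, are due to Olshanski \cite{Ols1}. Section \ref{s:infinity} combines the Mautner argument, as in \cite{HM}, with the majorization principle of Herz \cite{Herz}. Section \ref{s:actions} borrows from the theory of Dirichlet forms the idea that a strongly local form has no killing term \cite{FOT}.

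\section{Preliminaries}

\punct{Convergence of polymorphisms.}
For $\frP\in\Pol(M)$ and $\mathop{\mathrm{Re}}\lambda=\frac12$, define a contraction $T_\lambda(\frP)$ in $L^2(M)$ by
$$
\int f_1\cdot T_\lambda(\frP)f_2\,d\mu=\int f_1(x)f_2(u)\,t^\lambda\,d\frP(x,u,t).
$$
These operators determine $\frP$, and $T_\lambda(\frP\frQ)=T_\lambda(\frP)T_\lambda(\frQ)$, see \cite{Ner-bound}. The last identity fixes our order of multiplication. Note that
$$
T_\lambda(\frI(g))f(x)=f(xg)g'(x)^\lambda,\qquad T_\lambda(\frn_s)=e^{s\lambda(\lambda-1)}\cdot1.
$$
Hence the $\frn_s$ form a central one-parameter semigroup.

By definition, $\frP_n\to\frP$ if for all measurable $A,B\subset M$ the restrictions of $\frP_n$ and $t\frP_n$ to $A\times B\times\R^\times$, projected to $\R^\times$, converge weakly to the corresponding measures for $\frP$. We realize $M$ as a Polish space.

\begin{lemma}\label{l:conv}
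For $\frP_n,\frP\in\Pol(M)$ the following are equivalent:

{\rm(i)} $\frP_n\to\frP$;

{\rm(ii)} $\frP_n\to\frP$ weakly as probability measures on $M\times M\times\R^\times$;

{\rm(iii)} $T_\lambda(\frP_n)\to T_\lambda(\frP)$ weakly whenever $\mathop{\mathrm{Re}}\lambda=\frac12$.
\end{lemma}

{\sc Proof.} Each condition amounts to convergence of $\int f_1(x)f_2(u)\psi(t)\,d\frP_n$ for $f_1,f_2\in L^2$ and continuous compactly supported $\psi$. Indeed, these forms are bounded on $L^2\times L^2$ uniformly in $n$, so they can be tested on indicators or on bounded continuous functions. No mass escapes in $t$, since $\frP_n$, $t\frP_n$, $\frP$, $t\frP$ all have mass $1$. For (iii), apply L\'evy's continuity theorem in the variable $\ln t$. \hfill$\square$

\sm
In particular, $\Pol(M)$ is separable and metrizable.

\punct{The topology of $G$.}\label{ss:top}
Let $e_j$ be the standard basis of $\ell_2$, and let $p_j$ be the projection onto $\R e_j$. We identify $\R^n$ with the span of $e_1,\dots,e_n$, so that $\GL(n,\R)\subset G$. We use two facts.

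\sm
a) If $h_n,h\in G$ and $\|h_n-h\|_2\to0$, then $h_n\to h$ in $G$. Indeed, $\ln(h_nh_n^*)\to\ln(hh^*)$ in $\cS$, and the orthogonal factors converge in norm.

\sm
b) The union of the groups $\SL(n,\R)$ is dense in $G$. For $\GL(n,\R)$ this is clear. To correct the determinant of $g\in\GL(n,\R)$, append $N$ diagonal entries $|\det g|^{-1/N}$ followed by one entry $\pm1$, and let $N\to\infty$.

\punct{Unitary representations.}\label{ss:reps}
Representations are continuous and act in separable complex Hilbert spaces. Let $\rho$ be a unitary representation of $G$ in $\cH$. Denote by $K(m)\subset K$ the stabilizer of $e_1,\dots,e_m$, and by $\cH_m$ the space of $K(m)$-fixed vectors. Then $\bigcup\cH_m$ is dense in $\cH$. Indeed, $K(m)$ lies in any given neighborhood of $1$ for large $m$, so the shortest vector of the closed convex hull of $\rho(K(m))\xi$ is close to $\xi$.

Any isometry $V:\ell_2\to\ell_2$ is a strong limit of some $k_n\in K$. Since $k_n^{-1}k_l\to1$ as $n,l\to\infty$, the operators $\rho(k_n)$ converge strongly to an isometry $\rho(V)$, which depends only on $V$. The map $V\mapsto\rho(V)$ is multiplicative and strongly continuous. For $a\in\cS$ we have $k_nak_n^{-1}\to VaV^*$ in $\cS$, and therefore
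\begin{equation}\label{eq:V}
\rho(e^{VaV^*})\rho(V)=\rho(V)\rho(e^a).
\end{equation}

\section{Description of the closure}

\punct{Quadruples.}
Fix $\omega$. A {\it quadruple} $\frq=(a,I,J,s)$ consists of an operator $a\in\cS$, two isometries $I,J:\ell_2^\omega\to\ell_2$, and a number $s\ge0$. Put
$$
|\frq|^2=\|a\|_2^2+s.
$$
Let $x\in\R^\infty$ and $z\in\R$ be independent and standard Gaussian. Denote by $\frP[\frq]$ the distribution of
$$
\bigl(xI,\ xe^aJ,\ (e^a)'(x)\,e^{\sqrt{2s}\,z-s}\bigr)\in\R^\omega\times\R^\omega\times\R^\times .
$$
Let $\Gamma(\omega)$ be the set of all $\frP[\frq]$, and put $\Gamma=\Gamma(\infty)$. By definition,
$$
\frI(e^ak)=\frP[a,1,k,0],\qquad \frP[a,I,J,s]=\frP[a,I,J,0]\,\frn_s .
$$

An orthogonal operator $U$ {\it conjugates} $\frq$ to $(UaU^{-1},UI,UJ,s)$. The {\it core} of $\frq$ is the closed span of the ranges of $a$, $I$, $J$. The operator $a$ preserves the core and vanishes on its orthocomplement. Two quadruples are {\it equivalent} if $s=\tilde s$ and there is an orthogonal map $U$ between their cores with $Ua=\tilde aU$, $UI=\tilde I$, $UJ=\tilde J$.

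\punct{Statements.}

\begin{theorem}\label{th:invariants}
{\rm a)} The measure $\frP[\frq]$ is a polymorphism. For $v,w\in\ell_2^\omega$ and $0\le\mathop{\mathrm{Re}}\lambda\le1$,
\begin{multline}\label{eq:F}
F(\lambda;v,w):=\int e^{ixv+iuw}\,t^\lambda\,d\frP[\frq](x,u,t)\\
=\varphi(\lambda)\exp\Bigl\{-\tfrac12\bigl\la(1-\lambda+\lambda e^{2a})^{-1}(Iv+e^aJw),\,Iv+e^aJw\bigr\ra\Bigr\},
\end{multline}
where $a_j$ are the eigenvalues of $a$ and
$$
\varphi(\lambda)=e^{s\lambda(\lambda-1)}\prod_j e^{\lambda a_j}(1-\lambda+\lambda e^{2a_j})^{-1/2}.
$$

{\rm b)} $\frP[\frq]=\frP[\tilde\frq]$ if and only if $\frq$ and $\tilde\frq$ are equivalent.
\end{theorem}

So we may write $|\gamma|=|\frq|$ for $\gamma=\frP[\frq]$.

\begin{theorem}\label{th:closure}
{\rm a)} The closure of $\frI(G)$ in $\Pol(\R^\infty)$ is $\Gamma$.

\sm
{\rm b)} For every $\omega$, the closure of $\tau(\Coll(\omega))$ in $\Pol(\R^\omega)$ is $\Gamma(\omega)$. The function $|\gamma|$ is continuous on $\Gamma(\omega)$, and the sets $\{|\gamma|\le R\}$ are compact.

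\sm
{\rm c)} The map $(\fra,s)\mapsto\tau(\fra)\frn_s$ is a homomorphism of $\Coll(\omega)\times[0,\infty)$ onto $\Gamma(\omega)$. Pairs $(\fra,s)$ and $(\tilde\fra,\tilde s)$, with representatives $A$ and $\tilde A$, have the same image if and only if $s=\tilde s$ and the matrices $A\oplus1_\infty$, $\tilde A\oplus1_\infty$ define the same colligation.
\end{theorem}

Thus $\Gamma(\omega)\simeq\tau(\Coll(\omega))\times[0,\infty)$ as a semigroup. In particular, the colligations do not exhaust the closure.

\sm
{\sc Remark.} Injectivity of $\tau$ is stated without proof in \cite[Theorem 3.5]{Ner}. By c), it holds once $A$ is identified with $A\oplus1_\infty$. This identification is needed. For $h=\mathrm{diag}(1+1/j)$, the matrices $1_\omega\oplus h$ and $1_\omega\oplus h\oplus1_\infty$ give the same polymorphism. They lie in different double cosets, because $1$ is a singular value of the lower right block for only one of them. \hfill$\square$

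\punct{Proof of Theorem \ref{th:invariants}.}
a) Put $d_j=e^{2a_j}-1$. For a standard normal variable $y$ and a real $c$,
$$
\mathbb E\,e^{icy}\bigl(e^{a_j-d_jy^2/2}\bigr)^\lambda=e^{\lambda a_j}(1+\lambda d_j)^{-1/2}\exp\Bigl\{-\frac{c^2}{2(1+\lambda d_j)}\Bigr\}.
$$
The partial products of (\ref{eq:RN}) converge a.s., and they and their limit have mean $1$. So they converge in $L^1$, and so do their $\lambda$-th powers. Multiplying over $j$ and integrating over $z$, we get (\ref{eq:F}). We have $F(0;v,0)=e^{-|v|^2/2}$ and $F(1;0,w)=e^{-|w|^2/2}$. These are the two conditions defining a polymorphism.

\sm
b) Equivalent quadruples have the same $F$. Conversely, suppose that $F$ is known. The function
$$
\frac{\varphi'(\lambda)}{\varphi(\lambda)}=s(2\lambda-1)+\sum_j\Bigl(a_j-\frac{d_j}{2(1+\lambda d_j)}\Bigr)
$$
is meromorphic in $\C$, since the terms are $O(a_j^2)$ locally uniformly in $\lambda$. Each $d_j\ne0$ contributes $-\frac12$ to the residue at $-1/d_j$. Hence $F$ determines the nonzero eigenvalues of $a$ with their multiplicities, and then it determines $s$.

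The Taylor coefficients of $\ln(F/\varphi)$ at $\lambda=0$ give all moments of the spectral measure of the bounded operator $e^{2a}-1$ at the vector $Iv+e^aJw$. So they determine this measure. Let $\Pi_c$ be the projection onto $\ker(a-c)$. We now know $|\Pi_c(Iv+e^cJw)|$ for all $c$, $v$, $w$. After rescaling $w$, we know $|\Pi_c(Iv+Jw)|$.

Therefore, if $\frq$ and $\tilde\frq$ have the same $F$, the rule
$$
U_c:\ \Pi_c(Iv+Jw)\mapsto\tilde\Pi_c(\tilde Iv+\tilde Jw)
$$
defines an orthogonal map between the closed spans of these vectors. For $c=0$ these spans are the kernels of $a$ and $\tilde a$ in the cores. For $c\ne0$, extend $U_c$ to an orthogonal map between the eigenspaces, which have the same finite dimension. Then $\bigoplus U_c$ is an equivalence. \hfill$\square$

\punct{Limits of quadruples.}
We write $\frq_n\to\frq$ if
$$
\|a_n-a\|\to0,\qquad I_n\to I\ \text{ and }\ J_n\to J\ \text{ strongly},\qquad |\frq_n|\to|\frq|.
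$$
In this case $r_n=a_n-a$ is bounded in $\cS$ and tends to $0$ weakly in $\cS$. Hence
\begin{equation}\label{eq:dust}
\|r_n\|\to0,\qquad \|r_n\|_2^2+s_n\to s .
\end{equation}
Conversely, (\ref{eq:dust}) implies $|\frq_n|\to|\frq|$.

\begin{lemma}\label{l:cont}
If $\frq_n\to\frq$, then $\frP[\frq_n]\to\frP[\frq]$. In particular, $\frI$ is continuous on $G$.
\end{lemma}

{\sc Proof.} By Lemma \ref{l:conv}(ii) and L\'evy's theorem, it suffices to prove pointwise convergence of the functions (\ref{eq:F}). The exponential factors clearly converge. Next,
$$
\lambda c-\tfrac12\ln(1-\lambda+\lambda e^{2c})=\lambda(\lambda-1)c^2+c^2\vartheta(c),
$$
where $\vartheta=\vartheta_\lambda$ is continuous on $\R$ and $\vartheta(0)=0$. So
$$
\ln\varphi(\lambda)=\lambda(\lambda-1)|\frq|^2+\tr a^2\vartheta(a).
$$
The operators $\vartheta(a_n)$ converge in norm to the compact operator $\vartheta(a)$. The operators $a_n^2$ converge in norm to $a^2$ and are bounded in the trace norm. Hence $\tr a_n^2\vartheta(a_n)\to\tr a^2\vartheta(a)$. \hfill$\square$

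\begin{lemma}\label{l:compact}
{\rm a)} If $\frP[\frq_n]$ converges in $\Pol(\R^\omega)$, then $|\frq_n|$ is bounded.

{\rm b)} If $|\frq_n|$ is bounded, then a subsequence of $\frq_n$ converges after suitable conjugations.
\end{lemma}

{\sc Proof.} a) We have
\begin{equation}\label{eq:half}
\int t^{1/2}\,d\frP[\frq]=e^{-s/4}\prod_j(\cosh a_j)^{-1/2}.
\end{equation}
Along our sequence the left side has a positive limit. Hence $s_n$ and $\sum_j\ln\cosh a_{n,j}$ are bounded. This bounds first $\|a_n\|$ and then $\|a_n\|_2$.

\sm
b) Let $|\frq_n|\le R$. Write $a_n=\sum_ja_{n,j}\la\cdot,f_{n,j}\ra f_{n,j}$, with orthonormal $f_{n,j}$ and $|a_{n,1}|\ge|a_{n,2}|\ge\dots$. Then $|a_{n,j}|\le R/\sqrt j$. Enumerate the vectors $f_{n,j}$, $I_ne_i$, $J_ne_i$ as $v_{n,1},v_{n,2},\dots$, in the same way for all $n$. Pass to a subsequence along which $|\frq_n|$, all $a_{n,j}$, and all $\la v_{n,i},v_{n,j}\ra$ converge. The limit Gram matrix is the Gram matrix of some vectors $v_i\in\ell_2$.

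There are $U_n\in K$ such that $U_nv_{n,i}\to v_i$ for each $i$. Indeed, fix $N$, and let $C_n$ and $C$ be the Gram matrices of the first $N$ vectors. The maps $\R^N\to\ell_2$ defined by these vectors have the form $W_nC_n^{1/2}$ and $WC^{1/2}$, with isometries $W_n$ and $W$. Choosing $U_n$ with $U_nW_n=W$, we get convergence for $i\le N$. Now let $N$ grow slowly with $n$.

After conjugation by $U_n$, the isometries $I_n$, $J_n$ converge strongly to isometries $I$, $J$, and the $f_{n,j}$ converge to orthonormal vectors $f_j$. Put $a=\sum_j(\lim_na_{n,j})\la\cdot,f_j\ra f_j$. The estimate $|a_{n,j}|\le R/\sqrt j$ gives $\|a_n-a\|\to0$. By Fatou's lemma, $a\in\cS$ and $s:=\lim|\frq_n|^2-\|a\|_2^2\ge0$. Thus the conjugated quadruples converge to $(a,I,J,s)$. \hfill$\square$

\punct{Proof of Theorem \ref{th:closure}.}
By Lemmas \ref{l:cont} and \ref{l:compact}, the set $\Gamma(\omega)$ is closed. If $\gamma_n\to\gamma$, every subsequence has a further subsequence represented by convergent quadruples. Hence $|\gamma_n|\to|\gamma|$. The same lemmas show that the sets $\{|\gamma|\le R\}$ are compact.

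Given $\frq=(a,I,J,s)$, put $r_n=\sqrt{s/n}\,(p_1+\dots+p_n)$. Then
\begin{equation}\label{eq:approx}
(a+r_n,I,J,0)\to\frq .
\end{equation}
For $\omega=\infty$, choose $I_n,J_n\in K$ converging strongly to $I,J$, and put $g_n=I_n^{-1}e^{a+r_n}J_n$. Then $\frI(g_n)=\frP[a+r_n,I_n,J_n,0]\to\frP[\frq]$. This proves a).

Let $\iota:\ell_2^\omega\to\ell_2^\omega\oplus\ell_2$ be the inclusion. If $A=e^ak$ represents $\fra$, then $\tau(\fra)=\frP[a,\iota,k\iota,0]$. Conversely, take any $(a,I,J,0)$ and add an infinite zero block to $a$. Then $I$ and $J$ extend to orthogonal maps $\hat I$ and $\hat J$ defined on $\ell_2^\omega\oplus\ell_2$. The quadruple of $A=\hat I^{-1}e^a\hat J$ is equivalent to the given one. So $\tau(\Coll(\omega))$ is exactly the part of $\Gamma(\omega)$ where $s=0$. Together with (\ref{eq:approx}), this finishes b) and gives surjectivity in c). The map in c) is a homomorphism because $\tau$ is one and the $\frn_s$ are central.

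Finally, the quadruples of $A$ and $\tilde A$ are equivalent if and only if those of $A\oplus1_\infty$ and $\tilde A\oplus1_\infty$ are conjugate. Indeed, the cores of the latter have infinite-dimensional orthocomplements. A conjugation of $(a,\iota,k\iota,0)$ to $(\tilde a,\iota,\tilde k\iota,0)$ is an orthogonal $U$ with $Ua=\tilde aU$ such that both $U$ and $V=\tilde k^{-1}Uk$ lie in $1_\omega\oplus\OO(\infty)$. By uniqueness of the polar decomposition, this is the same as a relation $Ue^ak=e^{\tilde a}\tilde kV$ with $U$, $V$ in this subgroup. Now c) follows from Theorem \ref{th:invariants}.b. \hfill$\square$

\section{Extension of unitary representations}

From now on $\omega=\infty$, and we identify $G$ with $\frI(G)\subset\Gamma$.

\punct{Statement.}

\begin{theorem}\label{th:unitary}
Every unitary representation $\rho$ of $G$ has a unique weakly continuous extension $\bar\rho$ to $\Gamma$. It is a homomorphism, and
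\begin{equation}\label{eq:rhobar}
\bar\rho\bigl(\frP[a,I,J,s]\bigr)=\rho(I)^*\rho(e^a)N_s\,\rho(J),\qquad\text{where } N_s=\bar\rho(\frn_s).
\end{equation}
\end{theorem}

Two sequences with the same limit in $\Gamma$ can have quite different small eigenvalues. We must show that $\rho$ sees only the sum of their squares.

\punct{A central limit theorem.}

\begin{lemma}\label{l:clt}
There are self-adjoint contractions $N_s$, $s\ge0$, such that $\rho(e^{r_n})\to N_s$ weakly whenever $r_n\in\cS$, $\|r_n\|\to0$, and $\|r_n\|_2^2\to s$.
\end{lemma}

{\sc Proof.} Fix a unit vector $\xi\in\cH_m$. For finite real sequences $b$ put
$$
\Phi(b)=\Bigl\la\rho\Bigl(\exp\sum_jb_jp_{m+j}\Bigr)\xi,\xi\Bigr\ra .
$$
This function is positive definite and invariant under permutations of the $b_j$. So it is the characteristic function of an exchangeable random sequence. By de Finetti's theorem,
$$
\Phi(b)=\int\prod_j\chi_\nu(b_j)\,dQ(\nu).
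$$
Here $Q$ is a probability measure on the set of distributions $\nu$ on $\R$, and $\chi_\nu$ is the characteristic function of $\nu$. Continuity of $\rho$ gives
\begin{equation}\label{eq:Phi}
\Phi(b)\to1\quad\text{as}\quad\sum b_j^2\to0 .
\end{equation}

If $\nu$ has infinite second moment, then $(1-|\chi_\nu(c)|^2)/c^2\to\infty$ as $c\to0$, by Fatou's lemma. Hence $\chi_\nu(\varepsilon/\sqrt n)^n\to0$ for each $\varepsilon>0$. Take $b$ with $n$ entries equal to $\varepsilon/\sqrt n$, let $n\to\infty$, and then let $\varepsilon\to0$. By (\ref{eq:Phi}), such $\nu$ form a $Q$-null set.

Next take $b$ with $n$ entries equal to $c/n$. By (\ref{eq:Phi}) and the law of large numbers, $\int e^{ic\,\mathrm{mean}(\nu)}dQ=1$ for all $c$. So almost every $\nu$ has mean $0$ and finite variance $V(\nu)$. Thus $\chi_\nu(c)=1-V(\nu)c^2/2+o(c^2)$.

Now let $r_n$ be as in the statement, and let $q=1-p_1-\dots-p_m$. Then $\|r_n-qr_nq\|_2\le2\sqrt m\,\|r_n\|\to0$. Hence there are finite rank $b_n=qb_nq\in\cS$ with $\|r_n-b_n\|_2\to0$. By \ref{ss:top}.a we have $e^{-b_n}e^{r_n}\to1$ in $G$, so we may replace $r_n$ by $b_n$. Conjugation by an element of $K(m)$ makes $b_n$ diagonal. Its eigenvalues tend to $0$ uniformly, and the sum of their squares tends to $s$. By dominated convergence,
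\begin{equation}\label{eq:Ns}
\lim_n\la\rho(e^{r_n})\xi,\xi\ra=\int e^{-sV(\nu)/2}\,dQ(\nu).
\end{equation}
The limit is real and depends only on $s$ and $\xi$. Polarization and density of $\bigcup\cH_m$ finish the proof. \hfill$\square$

\punct{Proof of Theorem \ref{th:unitary}.}
Take $N_s$ from Lemma \ref{l:clt}, and denote the right side of (\ref{eq:rhobar}) by $\rho[\frq]$.

Replacing $r_n$ by $kr_nk^{-1}$, we see that $N_s$ commutes with $\rho(K)$. So it commutes with $\rho(V)$ for each isometry $V$. By (\ref{eq:V}), the operator $\rho[\frq]$ is unchanged when $\frq$ is replaced by $(VaV^*,VI,VJ,s)$. Equivalent quadruples arise in this way from their common core, which we identify with $\ell_2$. By Theorem \ref{th:invariants}.b, formula (\ref{eq:rhobar}) therefore defines a function $\bar\rho$ on $\Gamma$. It agrees with $\rho$ on $G$.

Let $g_n\to\gamma\in\Gamma$. We claim that $\rho(g_n)\to\bar\rho(\gamma)$ weakly. It suffices to find such a subsequence in every subsequence. By Lemmas \ref{l:cont} and \ref{l:compact} we may assume that
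$$
g_n=I_n^{-1}e^{a+r_n}J_n,\qquad I_n,J_n\in K,\qquad(a+r_n,I_n,J_n,0)\to(a,I,J,s),
$$
where $\gamma=\frP[a,I,J,s]$. Put $h_n=e^{a+r_n}e^{-r_n}$. Since $\|r_n\|\to0$,
$$
h_n-1=\int_0^1e^{\theta(a+r_n)}\,a\,e^{-\theta r_n}\,d\theta\ \longrightarrow\ e^a-1
$$
in the Hilbert--Schmidt norm. So $h_n\to e^a$ in $G$. We have
$$
\la\rho(g_n)\xi,\eta\ra=\bigl\la\rho(e^{r_n})\,\rho(J_n)\xi,\ \rho(h_n^{-1})\rho(I_n)\eta\bigr\ra .
$$
The vectors $\rho(J_n)\xi$ and $\rho(h_n^{-1})\rho(I_n)\eta$ converge in norm. By (\ref{eq:dust}) and Lemma \ref{l:clt}, $\rho(e^{r_n})\to N_s$ weakly. This proves the claim.

Since $G$ is dense in the metrizable space $\Gamma$, the claim implies that $\bar\rho$ is continuous, and a continuous extension is unique. The identity $\bar\rho(\gamma_1\gamma_2)=\bar\rho(\gamma_1)\bar\rho(\gamma_2)$ holds on $G$. It extends to $\Gamma$ by separate continuity, one variable at a time. \hfill$\square$

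\section{Behavior at infinity}\label{s:infinity}

\punct{Statements.}

\begin{theorem}\label{th:infinity}
Let $\rho$ be a unitary representation of $G$, and let $P$ be the projection onto the invariant vectors.

\sm
{\rm a)} Suppose that $P=0$ and $\xi,\eta\in\cH_m$. Let $g=e^ak$, and let $a_j$ be the eigenvalues of $a$, ordered so that $|a_1|\ge|a_2|\ge\dots$. Then
\begin{equation}\label{eq:decay}
|\la\rho(g)\xi,\eta\ra|\le\|\xi\|\,\|\eta\|\prod_{j>4m}(\cosh a_j)^{-1/2}.
\end{equation}

{\rm b)} $\bar\rho(\gamma)\to P$ weakly as $|\gamma|\to\infty$.
\end{theorem}

For $m=0$ the bound is attained by the representation $T_{1/2}$ in $L^2(\R^\infty)$, see (\ref{eq:half}). This case concerns spherical functions, whose classification is known (see \cite{Nes}). We need all $m$.

\begin{corollary}
{\rm a)} The weak closure of $\rho(G)$ is $\bar\rho(\Gamma)\cup\{P\}$.

{\rm b)} The uniform closure of the set of matrix coefficients of all unitary representations of $G$ is the algebra of continuous functions on the one-point compactification $\Gamma\cup\{\infty\}$.
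\end{corollary}

{\sc Proof.} Setting $\bar\rho(\infty)=P$, we get a continuous map on a compact space in which $G$ is dense. This gives a). The matrix coefficients form a self-conjugate algebra with a unit. The coefficients of the representations $T_\lambda$ separate the points of $\Gamma$. The coefficient (\ref{eq:half}) is positive on $\Gamma$ and vanishes at $\infty$. So b) follows from the Stone--Weierstrass theorem. \hfill$\square$

\punct{Unipotent subgroups.}
We write $v\otimes w$ for the operator $y\mapsto\la y,w\ra v$.

\begin{lemma}\label{l:Moore}
Let $v,w\in\R^n$ be nonzero and orthogonal. A vector fixed by all operators $\rho(1+\theta\,v\otimes w)$, $\theta\in\R$, is fixed by $G$.
\end{lemma}

{\sc Proof.} By Moore's theorem \cite{Moo}, in a unitary representation of $\SL(N,\R)$ a vector fixed by a closed noncompact subgroup is fixed by the whole group. Apply this for all $N\ge n$ and use \ref{ss:top}.b. \hfill$\square$

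\punct{Proof of Theorem \ref{th:infinity}.a.}
Both sides of (\ref{eq:decay}) are continuous in $g$. So we may assume that $g\in\GL(n,\R)$ with $n\ge m$. For $v\perp e_{n+1}$ put $U(v)=\rho(1+v\otimes e_{n+1})$. This is a representation of an additive group, and
$$
\rho(h)U(v)\rho(h)^{-1}=U(hv)\qquad\text{if }\ he_{n+1}=h^*e_{n+1}=e_{n+1}.
$$
Let $E$ be the orthocomplement of $e_1,\dots,e_m,e_{n+1}$. On $E$ the positive definite functions $\la U(v)\xi,\xi\ra$ and $\la U(v)\eta,\eta\ra$ depend only on $|v|$. By Schoenberg's theorem \cite{Sch}, they are mixtures of Gaussian functions:
$$
\la U(v)\xi,\xi\ra=\int e^{-r|v|^2/2}d\alpha(r),\qquad\la U(v)\eta,\eta\ra=\int e^{-r|v|^2/2}d\beta(r).
$$
Here $\alpha$ and $\beta$ are measures on $[0,\infty)$ of masses $\|\xi\|^2$ and $\|\eta\|^2$. By the mean ergodic theorem, $\alpha(\{0\})$ is the squared norm of the projection of $\xi$ onto the $U(\R e_{n+2})$-fixed vectors. So $\alpha(\{0\})=0$ by Lemma \ref{l:Moore}.

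The subspace $L=\R^n\cap E\cap gE$ has codimension at most $2m$ in $\R^n$. Choose an orthonormal basis of $L$ that diagonalizes the form $|g^{-1}v|^2=\la e^{-2a}v,v\ra$, and append $e_{n+2},e_{n+3},\dots$. We get an orthonormal sequence $f_j\in E\cap gE$ on which the form is diagonal. Denote its values by $e^{-2c_j}$. Only finitely many $c_j$ are nonzero.

Let $\Pi$ be the joint spectral measure on $\R^\infty$ of the commuting groups $U(\R f_j)$. We have $\la U(v)\rho(g)\xi,\rho(g)\xi\ra=\la U(g^{-1}v)\xi,\xi\ra$. Hence the scalar spectral measures of $\rho(g)\xi$ and $\eta$ are
$$
\sigma_1=\int\bigotimes_j\mathcal N(0,re^{-2c_j})\,d\alpha(r),\qquad
\sigma_2=\int\bigotimes_j\mathcal N(0,r)\,d\beta(r),
$$
where $\mathcal N(0,r)$ is the centered normal law of variance $r$. For every Borel set $B$,
$$
|\la\Pi(B)\rho(g)\xi,\eta\ra|\le\sqrt{\sigma_1(B)\sigma_2(B)}.
$$
Summing over partitions, we bound $|\la\rho(g)\xi,\eta\ra|$ by the Hellinger integral $\int\sqrt{d\sigma_1d\sigma_2}$.

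For both measures the parameter $r$ equals $\lim\frac1N\sum_{j\le N}x_j^2$ a.s. So the Hellinger integral can be computed by conditioning on $r$. For $r>0$ the Hellinger integral of $\mathcal N(0,r)$ and $\mathcal N(0,re^{-2c})$ is $(\cosh c)^{-1/2}$. Therefore
$$
|\la\rho(g)\xi,\eta\ra|\le\prod_j(\cosh c_j)^{-1/2}\int\sqrt{d\alpha\,d\beta}\le\|\xi\|\,\|\eta\|\prod_j(\cosh c_j)^{-1/2}.
$$

By the interlacing inequalities, the $j$-th largest of the numbers $c_i$ is at least the $(j+2m)$-th largest eigenvalue of $a$. Likewise, the $j$-th smallest is at most the $(j+2m)$-th smallest eigenvalue. So all nonzero $a_j$, with at most $4m$ exceptions, are dominated in absolute value by distinct $c_i$. This gives (\ref{eq:decay}). \hfill$\square$

\punct{Proof of Theorem \ref{th:infinity}.b.}
We may assume $P=0$. By density and continuity it suffices to show that $\la\rho(g_n)\xi,\eta\ra\to0$ for $\xi,\eta\in\cH_m$ and $g_n=e^{a_n}k_n$ with $\|a_n\|_2\to\infty$. We may pass to subsequences. If $\|a_n\|$ is bounded, the right side of (\ref{eq:decay}) tends to $0$.

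Let $\|a_n\|\to\infty$. Replacing $g_n$ by $g_n^{-1}$ and exchanging $\xi$ and $\eta$ if necessary, we find unit vectors $v_n$ with $g_nv_n\to0$. The operator $(g_n^*g_n)^{-1}-1$ is compact. So there are unit vectors $w_n\perp\R^m+\R v_n$ with $|(g_n^*)^{-1}w_n|\le2$.

Multiplying $g_n$ on the right by an element of $K(m)$ does not change $\rho(g_n)\xi$. In this way we achieve $v_n\in\R^{m+1}$ and $w_n=e_{m+2}$. Along a subsequence, $v_n\to v$ and $\rho(g_n)\to B$ weakly. For each $\theta\in\R$,
$$
g_n(1+\theta\,v_n\otimes e_{m+2})g_n^{-1}=1+\theta\,(g_nv_n)\otimes\bigl((g_n^*)^{-1}e_{m+2}\bigr)\to1\quad\text{in }G.
$$
Hence $B\rho(1+\theta\,v\otimes e_{m+2})=B$. By Lemma \ref{l:Moore}, the range of $B^*$ consists of invariant vectors. So $B=0$. \hfill$\square$

\section{Arbitrary nonsingular actions}\label{s:actions}

\punct{Statement.}
A {\it nonsingular action} of $G$ is a homomorphism $\pi:G\to\Gms(M)$ such that $\frI\circ\pi$ is continuous. This is the usual continuity requirement.

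\begin{theorem}\label{th:actions}
Let $\pi$ be a nonsingular action of $G$ on $(M,\mu)$.

\sm
{\rm a)} The map $\frI\circ\pi$ has a unique extension to a continuous homomorphism $\bar\pi:\Gamma\to\Pol(M)$.

\sm
{\rm b)} If there is no invariant probability measure equivalent to $\mu$, then the closure of $\frI(\pi(G))$ is $\bar\pi(\Gamma)$. If there is one, then $\frI(\pi(g))$ has a limit $\frP_\infty$ as $|g|\to\infty$, and the closure is $\bar\pi(\Gamma)\cup\{\frP_\infty\}$.
\end{theorem}

Theorem \ref{th:unitary} already gives convergence of the operators $T_\lambda$. The difficulty is to show that no mass escapes to $t=0$ or $t=\infty$.

\punct{Conservation of mass.}
Let $G$ act on a $\sigma$-finite Lebesgue space $(X,\nu)$ preserving the measure. Assume that the corresponding representation $\rho$ in $L^2(X)$ is continuous. Any weak limit $B$ of operators $\rho(g)$ preserves positivity. It extends by monotone limits to all nonnegative measurable functions, and $B1\le1$.

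\begin{proposition}\label{pr:mass}
For all $\gamma\in\Gamma$ we have $\bar\rho(\gamma)1=1$ and $\bar\rho(\gamma)^*1=1$.
\end{proposition}

We first treat two one-parameter semigroups. The first is $N_s$.

To define the second, note that by (\ref{eq:F}) the polymorphism $\frP[0,I,J,0]$ depends only on the contraction $C=I^*J$, and depends on it weakly continuously. Denote it by $[C]$. Since $K$ is weakly dense in the set of contractions, separate continuity gives $[C][\tilde C]=[C\tilde C]$. Put $N'_s=\bar\rho([e^{-s}\cdot1])$. By (\ref{eq:rhobar}) this operator is self-adjoint.

\begin{lemma}\label{l:mass}
$N_s1=1$ and $N'_s1=1$.
\end{lemma}

{\sc Proof.} Let $B_s=N_s$ and $G_0=G$, or let $B_s=N'_s$ and $G_0=K$. In both cases $B_s$ is a continuous semigroup of self-adjoint contractions. It lies in the weak closure of $\rho(G_0)$ and commutes with $\rho(G_0)$.

\sm
{\it Step 1.} Fix $m\ge1$. We claim that there are a one-parameter subgroup $h_\theta\subset G$ and a constant $c>0$ such that, for real $f\in\cH_m$,
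\begin{equation}\label{eq:form}
\lim_{s\to0}s^{-1}\la f-B_sf,f\ra=c\,\|Yf\|^2 .
\end{equation}
Here $Y$ is the generator of $\rho(h_\theta)$, and the right side is $+\infty$ if $f$ is not in the domain of $Y$.

For $N_s$ take $h_\theta=\exp(\theta p_{m+1})$. For a unit vector $f$, the quantity $\|Yf\|^2$ is the second moment $\int V\,dQ$ of a member of the exchangeable sequence in Lemma \ref{l:clt}. So (\ref{eq:Ns}) gives (\ref{eq:form}) with $c=\frac12$.

For $N'_s$, let $R_n(\theta)$ be the rotation by the angle $\theta$ in each of the planes $(e_j,e_{n+j})$, $j\le n$. Then $R_n(\theta)\to\cos\theta\cdot1$ weakly, and $R_n(\theta)\in K(m)R_m(\theta)K(m)$ for $n\ge m$. Put $h_\theta=R_m(\theta)$. We get $\la N'_sf,f\ra=\la\rho(h_\theta)f,f\ra$ for $e^{-s}=\cos\theta$. The spectral theorem gives (\ref{eq:form}) with $c=1$.

\sm
{\it Step 2.} Let $f=B_\varepsilon f_0$, where $0\le f_0\in\cH_m$ and $\varepsilon>0$. Then $0\le f\in\cH_m$, and the limit (\ref{eq:form}) is finite by the spectral theorem. For $\delta>0$ put
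$$
f_1=\min(f,\delta),\qquad f_2=f-f_1 .
$$
Both functions lie in $\cH_m$. They lie in the domain of $Y$, because $|\rho(h_\theta)f_i-f_i|\le|\rho(h_\theta)f-f|$ pointwise.

On the set $\{f\le\delta\}$ we have $\rho(h_\theta)f_2-f_2\ge0$ for both signs of $\theta$. So $Yf_2=0$ a.e. on this set. Similarly, $Yf_1=0$ a.e. on $\{f>\delta\}$. Hence $\la Yf_1,Yf_2\ra=0$. Polarizing (\ref{eq:form}), we get
$$
\la f_1-B_sf_1,f_2\ra=o(s).
$$
Put $\kappa_s=B_s1$. We have $B_sf_1\le\delta\kappa_s$, and $f_1=\delta$ wherever $f_2>0$. Therefore
\begin{equation}\label{eq:kill}
0\le\delta\int(1-\kappa_s)f_2\,d\nu\le\la f_1-B_sf_1,f_2\ra=o(s).
\end{equation}

{\it Step 3.} The function $\kappa_s$ is $G_0$-invariant, since $B_s$ commutes with $\rho(G_0)$. Multiplication by such a function commutes with the weak closure of $\rho(G_0)$. Hence $\kappa_{s+s'}=B_s\kappa_{s'}=\kappa_s\kappa_{s'}$, and so
$$
1-\kappa_s\le n(1-\kappa_{s/n}).
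$$
Letting $n\to\infty$ and using (\ref{eq:kill}), we get $\kappa_s=1$ a.e. on $\{f>\delta\}$.

The spaces $\cH_m$ are closed under taking absolute values. So the functions $f$ of Step 2, for all $m$, are dense in the positive cone of $L^2(X)$. Thus $\kappa_s=1$ a.e. \hfill$\square$

\punct{Proof of Proposition \ref{pr:mass}.}
By (\ref{eq:rhobar}) and Lemma \ref{l:mass}, it suffices to show that $\rho(J)^*1=1$ and $\rho(J)1=1$ for isometries $J$. We may assume that the range of $J$ has infinite codimension, since each $\gamma$ has a quadruple in which both isometries have this property.

The operator $\rho(J)$ is a strong limit of operators $\rho(k)$. So it sends the indicator of a set of finite measure to the indicator of a set of the same measure. Hence $\rho(J)^*1=1$, and $\rho(J)1$ is the indicator of some set $S(J)$.

Suppose that $I^*J=2^{-1/2}\cdot1$. By Lemma \ref{l:mass}, $\rho(I)^*\rho(J)1=1=\rho(I)^*1$. So $\rho(I)^*$ annihilates the indicator of $X\setminus S(J)$, which means that $S(I)\subset S(J)$. By symmetry, $S(I)=S(J)$.

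If $J$ and $\tilde J$ have orthogonal ranges, apply this to $I=(J+\tilde J)/\sqrt2$. We get $S(J)=S(\tilde J)$.

Now let $J$ and $\tilde J$ be any isometries with ranges of infinite codimension. Choose an orthonormal sequence whose terms lie alternately in the orthocomplements of the two ranges. This gives a chain $J,J_1,J_2,\tilde J$ of isometries in which neighbors have orthogonal ranges. So $S(J)=S$ is the same set for all such $J$.

Finally, take such isometries $J_n$ converging strongly to $1$. For each $f\in L^2(X)$, the functions $\rho(J_n)f$ vanish outside $S$ and converge to $f$. Hence $S=X$. \hfill$\square$

\punct{Proof of Theorem \ref{th:actions}.}
We write $g$ for $\pi(g)$.

\sm
a) Consider the Maharam extension $X=M\times(0,\infty)$, with the measure $d\mu\,dy$ and the action $(x,y)\mapsto(xg,\,y/g'(x))$. It preserves the measure. The representation $\rho$ in $L^2(X)$ is continuous, since its coefficients on a total set of vectors are integrals of the kind used in Lemma \ref{l:conv}. For the indicators $\chi_R$ of the sets $M\times(0,R)$ we have
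$$
\la\rho(g)\chi_R,\chi_1\ra=\int\min(1,Rg')\,d\mu,\qquad
\la\rho(g)\chi_1,\chi_R\ra=\int\min(R,g')\,d\mu .
$$
Let $g_n\to\gamma\in\Gamma$. Let first $n\to\infty$ and then $R\to\infty$. By Theorem \ref{th:unitary} and Proposition \ref{pr:mass}, both expressions tend to $1$. Hence the functions $g_n'$ are uniformly integrable, and the distributions of $\ln g'_n$ are tight.

For $\frP_n=\frI(\pi(g_n))$ and a Borel set $B\subset M$ we also have
$$
\frP_n\{u\in B\}\le\frP_n\{t<\delta\}+\mu(B)/\delta .
$$
So the measures $\frP_n$ are tight. By uniform integrability, all their limit points are polymorphisms.

Apply Theorem \ref{th:unitary} to the representations $T_\lambda$ of $G$ in $L^2(M)$. It shows that there is only one limit point, and that it depends only on $\gamma$. Call it $\bar\pi(\gamma)$. The map $T_\lambda\circ\bar\pi$ is the extension of $T_\lambda$ given by that theorem. So $\bar\pi$ is a homomorphism, and it is continuous by Lemma \ref{l:conv}. Uniqueness follows from density of $G$.

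\sm
b) Let $\frI(\pi(g_n))\to\frP$. If $|g_n|$ has a bounded subsequence, then $\frP\in\bar\pi(\Gamma)$ by Theorem \ref{th:closure}.b. Otherwise, by Theorem \ref{th:infinity}.b, each $T_\lambda(\frP)$ is the projection onto the $T_\lambda$-invariant vectors. So there is at most one such $\frP$. If it exists, then $h=T_{1/2}(\frP)1$ is an a.e. positive invariant vector. Hence $h^2\mu$ is a finite invariant measure equivalent to $\mu$.

Conversely, let $h^2\mu$ be a finite invariant measure with $h>0$. Then $g'(x)=h^2(x)/h^2(xg)$. With respect to $h^2\mu$, the functions $h^{-2}(xg)$ are integrable and all have the same distribution. It follows that the $g'$ are uniformly integrable with respect to $\mu$, and that the distributions of $\ln g'$ are tight. As in a), the set $\frI(\pi(G))$ is relatively compact in $\Pol(M)$. It therefore has a limit point at infinity, and we have seen that this point is unique. \hfill$\square$

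\begin{thebibliography}{99}\small

\bibitem{Bog} V.~I.~Bogachev, {\it Gaussian measures}. Amer. Math. Soc., 1998.

\bibitem{BKNP} V.~I.~Bogachev, E.~D.~Kosov, I.~Nourdin, G.~Poly, {\it Two properties of vectors of quadratic forms in Gaussian random variables}. arXiv:1305.5990.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, {\it Dirichlet forms and symmetric Markov processes}. De Gruyter, 1994.

\bibitem{Herz} C.~Herz, {\it Sur le ph\'enom\`ene de Kunze--Stein}. C. R. Acad. Sci. Paris 271 (1970), 491--493.

\bibitem{HM} R.~Howe, C.~C.~Moore, {\it Asymptotic properties of unitary representations}. J. Funct. Anal. 32 (1979), 72--96.

\bibitem{Moo} C.~C.~Moore, {\it Ergodicity of flows on homogeneous spaces}. Amer. J. Math. 88 (1966), 154--178.

\bibitem{Nel} E.~Nelson, {\it The free Markoff field}. J. Funct. Anal. 12 (1973), 211--227.

\bibitem{Ner} Yu.~A.~Neretin, {\it Symmetries of Gaussian measures and operator colligations}. arXiv:1111.3474.

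\bibitem{Ner-bound} Yu.~A.~Neretin, {\it On the boundary of the group of transformations leaving a measure quasi-invariant}. arXiv:1111.2833.

\bibitem{Ner-Wish} Yu.~A.~Neretin, {\it Wishart--Pickrell distributions and closures of group actions}. J. Math. Sci. 224 (2017), 328--334.

\bibitem{Ner-virt} Yu.~A.~Neretin, {\it Virtual permutations and polymorphisms}. arXiv:2202.12978.

\bibitem{Ner-nons} Yu.~A.~Neretin, {\it Non-singular actions of infinite-dimensional groups and polymorphisms}. arXiv:2301.01736.

\bibitem{Nes} N.~I.~Nessonov, {\it A complete classification of the admissible representations of infinite-dimensional classical matrix groups}. arXiv:funct-an/9704002.

\bibitem{NP} I.~Nourdin, G.~Poly, {\it Convergence in law in the second Wiener/Wigner chaos}. Electron. Commun. Probab. 17 (2012), no.~36; erratum, no.~54.

\bibitem{Ols1} G.~I.~Olshanski, {\it Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R.~Howe}. In: Representation of Lie groups and related topics, Gordon and Breach, 1990, 269--463.

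\bibitem{Ols2} G.~I.~Olshanski, {\it On semigroups related to infinite-dimensional groups}. In: Topics in representation theory, Adv. Soviet Math. 2, Amer. Math. Soc., 1991, 67--101.

\bibitem{OV} G.~Olshanski, A.~Vershik, {\it Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}. Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem{Sch} I.~J.~Schoenberg, {\it Metric spaces and completely monotone functions}. Ann. of Math. 39 (1938), 811--841.

\bibitem{Sha} D.~Shale, {\it Linear symmetries of free boson fields}. Trans. Amer. Math. Soc. 103 (1962), 149--167.

\end{thebibliography}

\end{document}
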